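\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
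\newcommand{\PGL}{\operatorname{PGL}}

\title[Negative curves and symmetric point sets]{Rational surfaces with negative curves of all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Zariski dense collection of sets of ten points in the plane whose blow-up contains, for every $g$, infinitely many smooth curves of genus $g$ and self-intersection $-1$. It follows that nine is the exact number of points up to which all blow-ups of the plane have bounded cohomology. The curves come from an affine Weyl group attached to a quotient of the surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be the blow-up of the complex projective plane at a set $\calP$ of $n$ points. By a curve on $X$ we mean a reduced and irreducible one; it is \textbf{negative} if its self-intersection is negative. The Coxeter group $W_n$ acts on $\Pic(X)$ and, for $n\geq 9$, it is the usual source of infinite families of negative curves. Since it fixes the canonical class, all members of such a family have the same arithmetic genus. This remains so when a large part of $W_n$ is realized by automorphisms, as on the Halphen and Coble surfaces studied by Cantat and Dolgachev \cite{CD}.

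One is led to ask how many points are needed before the genus of negative curves becomes unbounded on a single surface, and how rare the corresponding point sets are. We show that ten points suffice, and that no Zariski open condition excludes these sets.

\subsection{Negative curves and bounded cohomology}\label{par:BC}
The Segre--Harbourne--Gimigliano--Hirschowitz conjecture predicts that $h^1(\calO_X(C))=0$ for every curve $C$ when $\calP$ is very general. One of its consequences, Nagata's conjecture, has recently been proved (see \cite{OpenAI}, \cite{Ito}).

A weaker property was proposed for arbitrary surfaces. One says that $X$ has \textbf{bounded cohomology} if there is a constant $c_X$ such that
\[
h^1(\calO_X(C))\leq c_X\, h^0(\calO_X(C))
\]
for all curves $C\subset X$ (see \cite{Problems}, Conjecture 2.5.3). This implies that the self-intersections of curves on $X$ are bounded from below. A counterexample of general type is given in \cite{Problems}, where the case of rational surfaces is left open. A conditional counterexample among rational surfaces appears in \cite{Questions}. We refer to \cite{Li} and \cite{Growth} for recent work on this property.

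\subsection{Symmetric point sets}
Let $a_1,\ldots,a_4$ be points of $\bbC^2$, and let $q_1$, $q_2$ be two distinct points of the line at infinity. We call
\[
\calP=(q_1,\ q_2,\ \pm a_1,\ \pm a_2,\ \pm a_3,\ \pm a_4)
\]
a \textbf{symmetric point set}. Up to projective equivalence, these sets depend on $6$ parameters, whereas arbitrary sets of ten points depend on $12$.

\begin{theorem}\label{thm:explicit}
Let $X$ be the blow-up of a very general symmetric point set. Let $g\geq 0$ and $k$ be integers, and put $m=g^2+g+k^2$. Then $X$ contains a curve $C_{g,k}$ of degree $4m-2g$ with multiplicities
\[
\begin{array}{c|c|c|c|c|c}
q_1&q_2&\pm a_1&\pm a_2&\pm a_3&\pm a_4\\ \hline
2m-2g-1&2m-2g&m+k&m-k&m&m
\end{array}
\]
Its self-intersection is $-1$ and its arithmetic genus is $g$. For each $g$, the curve $C_{g,k}$ is smooth for all but finitely many $k$.
\end{theorem}

The curve $C_{0,0}$ is the exceptional curve over $q_1$, and $C_{1,0}$ is a sextic with nine double points. In general $\chi(\calO_X(C_{g,k}))=1-g$. A count of constants therefore predicts that such a curve exists on no set of ten points when $g>12$.

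\subsection{The Cremona action}
The surface $X$ has infinitely many contractions onto the plane. Letting the contraction vary, we obtain the following result.

\begin{mainthm}
Let $n$ be a positive integer.
\begin{itemize}
\item If $n\leq 9$, every negative curve on a blow-up of $\bbP^2$ at $n$ points is a smooth rational curve.
\item If $n\geq 10$, there is a Zariski dense subset of $(\bbP^2)^n$, made of sets of distinct points, whose blow-ups contain, for every $g\geq 0$, infinitely many smooth curves of genus $g$ and self-intersection $-1$.
\end{itemize}
\end{mainthm}

The first assertion is classical; it shows that the second one is sharp. Apart from the smoothness of the curves, the construction can be carried out over $\bbQ$.

\begin{corollary}\label{cor:BC}
Every blow-up of $\bbP^2$ at $n\leq 9$ points has bounded cohomology. For every $n\geq 10$, the sets of $n$ points of $\bbP^2(\bbQ)$ whose blow-up does not have bounded cohomology are Zariski dense in $(\bbP^2)^n$.
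\end{corollary}

\begin{remark}
a.-- Question 4.5 of \cite{Negative} asks whether, for a given $g>1$, some surface contains infinitely many curves of genus $g$ and self-intersection $-1$. Li and Liu \cite{LiLiu} answered it by constructing an elliptic surface for each $g$. Here a single rational surface, of the smallest possible Picard number, works for all $g$ at once.

b.-- Our results do not settle the two main conjectures of the subject. The point sets we construct are special, so they are compatible with the Segre--Harbourne--Gimigliano--Hirschowitz conjecture. Our curves have self-intersection $-1$, so they are also compatible with the bounded negativity conjecture.
\end{remark}

\subsection{The method}
The line at infinity is a $(-1)$-curve on $X$. Its contraction is a surface $Y$ with $K_Y^2=0$, on which the central symmetry has four isolated fixed points. The minimal resolution $Z$ of the quotient again satisfies $K_Z^2=0$, and the line at infinity becomes a $(-2)$-curve on $Z$. It is thus a \emph{root}, and one can translate by this root in the affine Weyl group of $Z$. This translation preserves $K_Z$ but not $K_X$; hence it changes the genus.

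This mechanism has precedents on irregular surfaces. Treibich and Verdier \cite{TV} obtain hyperelliptic curves from $(-1)$-curves on the quotient of an elliptic ruled surface by an involution. A sequence of curves similar to $(C_{g,0})$ computes the Seshadri constants of elliptic ruled surfaces in the work of Fuentes Garc\'ia \cite{Fuentes}.

Sections \ref{sec:sym} and \ref{sec:curves} set up the construction on a rational surface. Section \ref{sec:smooth} proves smoothness, by degenerating $Z$ to an elliptic surface. Section \ref{sec:dense} proves density, using automorphisms of Halphen surfaces of large index. Section \ref{sec:Q} deals with rational points.

\section{Symmetric surfaces and their quotients}\label{sec:sym}

In this section we introduce the surfaces $Y$ and $Z$. A $(-l)$-curve is a smooth rational curve of self-intersection $-l$. A property holds for a \textbf{very general} member of a family if it holds outside a countable union of nowhere dense Zariski closed subsets.

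\subsection{The family $\calS$}\label{par:family}
Let $Q=\bbP^1\times\bbP^1$, with affine coordinates $(u,v)$, and let $\iota(u,v)=(-u,-v)$. The fixed points of $\iota$ are
\[
x_0=(0,0),\quad x_1=(\infty,0),\quad x_2=(0,\infty),\quad x_3=(\infty,\infty).
\]
We write $h_1$ and $h_2$ for the classes of the lines $\{u=\text{const}\}$ and $\{v=\text{const}\}$. A divisor of bidegree $(2,2)$ is \textbf{even} if its equation has the form
\begin{equation}\label{eq:even}
c_0+c_1u^2+c_2uv+c_3v^2+c_4u^2v^2=0.
\end{equation}
Even divisors form a linear system without base points. A member which contains a fixed point of $\iota$ is singular there. Hence $\iota$ acts on a smooth member $D$ as the translation by a point $\tau\in\Pic^0(D)$ of order $2$.

Let $\calS$ be the variety of tuples $(D,p_1,\ldots,p_4)$, where $D$ is a smooth even curve and the eight points $p_i$, $\iota(p_i)$ are distinct points of $D$. It is smooth and irreducible. Four general points lie on a unique even curve, so $\calS$ is birational to $Q^4$ over $\bbQ$.

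To such a tuple we attach the blow-up $Y$ of $Q$ at the eight points, and we write $Y\in\calS$ for short. The involution $\iota$ lifts to $Y$. The strict transform of $D$, still denoted by $D$, belongs to $|-K_Y|$, and $K_Y^2=0$.

Let $e_i$, $e_i'$ be the exceptional classes over $p_i$, $\iota(p_i)$, and let $s_i=e_i+e_i'$. The lattice of $\iota$-invariant classes has basis $h_1,h_2,s_1,\ldots,s_4$. Each of these classes has degree $2$ on $D$, and
\[
K_Y=-2h_1-2h_2+s_1+s_2+s_3+s_4 .
\]
Let $\Lambda$ be the lattice of invariant classes orthogonal to $K_Y$. It has rank $5$, and
\begin{equation}\label{eq:split}
\Lambda=\bbZ K_Y\oplus\Lambda',
\end{equation}
where $\Lambda'$ consists of the elements which do not involve $s_4$. We denote by
\[
\frakr\colon\Lambda\to\Pic^0(D)
\]
the restriction homomorphism, and we put $N=\frakr(-K_Y)=\calO_D(D)$.

\begin{lemma}\label{lem:periods}
Let $D$ be a smooth curve of genus $1$ and let $\tau\in \Pic^0(D)$ be of order $2$. The homomorphisms $\frakr$ which come from members of $\calS$ with this pair $(D,\tau)$ contain a dense open subset of $\Hom(\Lambda,\Pic^0(D))$.
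\end{lemma}

\begin{proof}
Let $L_1$ and $L_2$ be non-isomorphic line bundles of degree $2$ on $D$. They embed $D$ into $Q$ as a curve of bidegree $(2,2)$. The translation by $\tau$ preserves the class of $L_j$, so it descends to the $j$-th factor $\bbP^1$. It acts there non-trivially, because the covering involution of $D\to\bbP^1$ has fixed points. We may therefore choose coordinates in which the translation is induced by $\iota$.

The equation of $D$ is then invariant or anti-invariant. In the second case $D$ would contain $x_0$, which is impossible. So $D$ is even. Now $h_j$ restricts to $L_j$, and $s_i$ restricts to $\calO_D(2p_i)\otimes\tau$. These six line bundles of degree $2$ can be chosen freely in a dense open set.
\end{proof}

We say that $Y$ is \textbf{generic} if $\frakr$ is injective. By Lemma \ref{lem:periods}, a very general member of $\calS$ is generic.

\subsection{The surface $X$}\label{par:X}
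Let $X$ be the blow-up of $Y$ at $x_0$, with exceptional curve $A_0$. Assume that $Y$ is generic. No point $p_i$ lies on the lines $\{u=0\}$ and $\{v=0\}$, since otherwise some class $h_j-s_i$ would be in the kernel of $\frakr$.

On the blow-up of $Q$ at $x_0$, contract the strict transforms of these two lines. We get the projective plane, with affine coordinates $(1/u,1/v)$. The curve $A_0$ becomes the line at infinity, and the two lines become points $q_1$ and $q_2$ on it. Thus \emph{$X$ is the blow-up of a symmetric point set}, and a very general symmetric set arises in this way. A class $ah_1+bh_2-\mu A_0-\sum m_is_i$ has degree and multiplicities
\begin{equation}\label{eq:dictionary}
a+b-\mu\,;\qquad b-\mu\ \text{ at } q_1,\qquad a-\mu\ \text{ at } q_2,\qquad m_i\ \text{ at } \pm a_i .
\end{equation}

\subsection{The quotient}
Let $\sigma\colon\tilde Y\to Y$ be the blow-up of the four points $x_j$, with exceptional curves $A_j$, and let
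\[
\pi\colon\tilde Y\to Z=\tilde Y/\iota
\]
be the quotient map. The surface $Z$ is smooth and rational. The double cover $\pi$ is branched along four disjoint $(-2)$-curves $R_j$, with $\pi^*R_j=2A_j$. Hurwitz's formula gives
\[
\pi^*K_Z=K_{\tilde Y}-\textstyle\sum A_j=\sigma^*K_Y .
\]
The image $\bar D$ of $D$ is a smooth curve of genus $1$, and $\pi^*\bar D=D$. Since $\pi^*$ is injective on $\Pic(Z)$, we get $\bar D\in|-K_Z|$ and $K_Z^2=0$.

\begin{lemma}\label{lem:vertical}
Let $B\subset Z$ be a curve with $B\cdot\bar D=0$, distinct from $\bar D$ and from the $R_j$. Then the class of $\sigma_*\pi^*B$ is a non-zero element of $\ker\frakr$. In particular, there is no such curve if $Y$ is generic.
\end{lemma}

\begin{proof}
The curve $B$ does not meet $\bar D$. So $\sigma_*\pi^*B$ is a non-zero, effective, $\iota$-invariant divisor which does not meet $D$.
\end{proof}

\section{The curves}\label{sec:curves}

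\subsection{A criterion for $(-1)$-curves}
The next lemma is well known (see \cite{LH} for more general statements). We include the short proof.

\begin{lemma}\label{lem:criterion}
Let $Z$ be a rational surface with $K_Z^2=0$ and with a smooth irreducible curve $\bar D\in|-K_Z|$. Let $\Gamma$ be a class with $\Gamma^2=K_Z\cdot\Gamma=-1$. If $\Gamma\cdot R\geq0$ for every $(-2)$-curve $R$, then $\Gamma$ is the class of a $(-1)$-curve.
\end{lemma}

\begin{proof}
The curve $\bar D$ is nef and $(K_Z-\Gamma)\cdot\bar D<0$. By Riemann--Roch, $\Gamma$ is effective. Since $\Gamma\cdot\bar D=1$, we can write $\Gamma=G+V$, where $G$ is a curve with $G\cdot\bar D=1$ and $V$ is an effective divisor whose components are orthogonal to $\bar D$.

By the Hodge index theorem and adjunction, each component of $V$ is a $(-2)$-curve or is numerically a positive multiple of $\bar D$. Hence $\Gamma\cdot V\geq0$. We also have $G\cdot V\geq 0$, and $G^2\geq-1$ by adjunction. The equality
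\[
-1=\Gamma^2=G^2+G\cdot V+\Gamma\cdot V
\]
now shows that $G$ is a $(-1)$-curve and that $G\cdot V=\Gamma\cdot V=0$. Then $V^2=0$, so $V$ is proportional to $\bar D$. Since $\Gamma\cdot V=0$, we get $V=0$.
\end{proof}

\subsection{Translating by the root $R_0$}
An invariant divisor on $\tilde Y$ which contains none of the $A_j$ is the pull-back of a divisor on $Z$. So there are classes $U$ and $\beta$ in $\Pic(Z)$ with
\[
\pi^*U=h_1-A_0-A_2,\qquad \pi^*\beta=s_1-s_2;
\]
the first one comes from the line $\{u=0\}$. They satisfy
\[
U^2=-1,\qquad U\cdot\bar D=U\cdot R_0=U\cdot R_2=1,\qquad U\cdot R_1=U\cdot R_3=0 .
\]
Moreover $\beta^2=-2$, and $\beta$ is orthogonal to $U$, to $\bar D$ and to the $R_j$. For $g\geq0$ and $k\in\bbZ$, we set
\begin{equation}\label{eq:Gamma}
\Gamma_{g,k}=U-gR_0-k\beta+m\bar D,\qquad m=g^2+g+k^2 .
\end{equation}
This is the image of $U$ under a translation of the affine Weyl group of $Z$ (see \cite{CD}, \S2.4, for these translations). A direct computation gives
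\begin{gather*}
\Gamma_{g,k}^2=K_Z\cdot\Gamma_{g,k}=-1,\\
\Gamma_{g,k}\cdot R_0=2g+1,\qquad \Gamma_{g,k}\cdot R_2=1,\qquad \Gamma_{g,k}\cdot R_1=\Gamma_{g,k}\cdot R_3=0 .
\end{gather*}

\begin{proposition}\label{pro:curves}
Assume that $Y$ is generic. Then $\Gamma_{g,k}$ is a $(-1)$-curve, and the image $C_{g,k}$ of $\pi^*\Gamma_{g,k}$ in $X$ has the following properties.
\begin{itemize}
\item[(i)] It is a curve of self-intersection $-1$ and arithmetic genus $g$, with the degree and multiplicities listed in Theorem \ref{thm:explicit}.
\item[(ii)] It is smooth if and only if $\Gamma_{g,k}$ meets $R_0$ transversally.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:vertical}, the $R_j$ are the only $(-2)$-curves on $Z$. So $\Gamma=\Gamma_{g,k}$ is a $(-1)$-curve by Lemma \ref{lem:criterion}.

The divisor $\tilde C=\pi^*\Gamma$ is a double cover of $\Gamma\cong\bbP^1$. Its branch divisor is cut out by $\sum R_j$ and has degree $2g+2$. It has a simple point, namely $\Gamma\cap R_2$. Hence $\tilde C$ is reduced and irreducible, of arithmetic genus $g$. It is smooth exactly when the branch divisor is reduced. Its self-intersection is $-2$, and its class is
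\[
(2m+1)h_1+2mh_2-(m+k)s_1-(m-k)s_2-ms_3-ms_4-(2g+1)A_0-A_2 .
\]
The morphism $\tilde Y\to X$ contracts $A_1$, $A_2$ and $A_3$. The curve $\tilde C$ misses $A_1$ and $A_3$, and $\tilde C\cdot A_2=1$. So it maps isomorphically onto $C_{g,k}$, and $C_{g,k}^2=-1$. The degree and multiplicities are given by \eqref{eq:dictionary}.
\end{proof}

\begin{remark}
For $k=0$, the effectivity of the class can be seen by hand. The polynomials of bidegree at most $(2m+1,2m)$ which are odd under $\iota$ form a space of dimension $(m+1)(2m+1)$. Multiplicity $m$ along the four orbits imposes at most $2m(m+1)$ conditions. On an odd polynomial, multiplicity $2g+1$ at the origin imposes only $2+4+\cdots+2g=m$ conditions. At least one polynomial is left.
\end{remark}

\section{Smoothness}\label{sec:smooth}

The following statement completes the proof of Theorem \ref{thm:explicit}.

\begin{proposition}\label{pro:smooth}
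Let $g\geq0$. For all but finitely many $k$, the curve $\Gamma_{g,k}$ meets $R_0$ transversally when $Y$ is very general.
\end{proposition}

For given $g$ and $k$, the members of $\calS$ on which $\Gamma_{g,k}$ is represented by a $(-1)$-curve transverse to $R_0$ form a Zariski open set. We have to show that it is not empty. Both curves are rigid, so Bertini's theorem does not apply. Instead, we construct a degeneration in which $R_0$ wraps around a fiber of an elliptic fibration, while the curves $\Gamma_{g,k}$ become sections which meet this fiber at infinitely many different points.

\subsection{An elliptic surface in the family}

\begin{lemma}\label{lem:Z0}
There is a member $Y_0$ of $\calS$ whose quotient $Z_0$ has the following properties.
\begin{itemize}
\item[(i)] The curve $\bar D$ is a fiber of an elliptic fibration $Z_0\to\bbP^1$.
\item[(ii)] The class $\beta$ is orthogonal to all $(-2)$-curves of $Z_0$.
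\item[(iii)] The fiber $F$ which contains $R_0$ is reduced, and $\calO_F(\beta)$ has infinite order.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_1,p_2,p_3$ be very general points of $Q$. The even curves through them form a general pencil. Its base points are eight distinct points; let $\{p_4,\iota(p_4)\}$ be the fourth orbit. Let $D$ be a very general member of the pencil. This defines $Y_0$. The pencil gives an $\iota$-invariant morphism $Y_0\to\bbP^1$, and (i) follows.

We have $\frakr(K_{Y_0})=0$, and $\frakr$ is injective on $\Lambda'$ by Lemma \ref{lem:periods}. So $\ker\frakr=\bbZ K_{Y_0}$ by \eqref{eq:split}. If $B$ is a $(-2)$-curve other than the $R_j$, Lemma \ref{lem:vertical} gives
\[
2\,B\cdot\beta=\sigma_*\pi^*B\cdot(s_1-s_2)=0 .
\]
This proves (ii).

Let $\Phi$ be the member of the pencil through $x_0$. It is a general curve of type \eqref{eq:even} with $c_0=0$. It has a node at $x_0$ and avoids the other fixed points. In the coordinates $(1/u,1/v)$, its smooth part is a smooth conic centered at the origin. We identify this conic with $\bbC^*$, so that $\iota(t)=-t$. The points $p_1$ and $p_2$ correspond to very general parameters $t_1$ and $t_2$. In $\Pic^0(\Phi)\cong\bbC^*$, the class $s_1-s_2$ restricts to $(t_1/t_2)^2$, which has infinite order.

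Now $\pi^*F=\tilde\Phi+2A_0$, where $\tilde\Phi$ is the strict transform of $\Phi$. So $F$ is reduced. The contraction $\tilde\Phi\cup A_0\to\Phi$ induces an isomorphism on $\Pic^0$. Hence the pull-back of $\calO_F(\beta)$ to $\tilde\Phi\cup A_0$ has infinite order, and (iii) follows.
\end{proof}

\subsection{Elementary modifications}\label{par:flops}
We shall use the following classical operation (see \cite{BR}, \S7, and \cite{Reid}, Part II). Let $\calZ\to\Delta$ be a smooth proper family of rational surfaces over a disk, and let $B$ be a $(-2)$-curve of the central fiber $Z_0$ which does not deform to nearby fibers. Then there is another smooth proper family $\calZ'\to\Delta$, obtained by a bimeromorphic modification along $B$. Its central fiber is identified with $Z_0$ by an isomorphism which extends the identity of $Z_0\setminus B$. Its specialization map $\Pic(Z_t)\to\Pic(Z_0)$ is the old one followed by the reflection
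\[
x\mapsto x+(x\cdot B)B .
\]

Choose a disk $\Delta\subset\calS$, centered at $Y_0$, all but countably many members of which are generic. Let $\calZ\to\Delta$ be the family of quotient surfaces. Fix $g$.

Suppose that the specialization of $\Gamma_{g,0}$ has negative intersection with a $(-2)$-curve $B\subset Z_0$. Then $B$ does not deform: on a generic fiber, $\Gamma_{g,0}$ is a $(-1)$-curve, so it meets every $(-2)$-curve non-negatively. We modify the family along $B$, and repeat.

At each step, the degree of the specialization of $\Gamma_{g,0}$ with respect to a fixed ample class of $Z_0$ decreases. This degree is positive, since the specialization is effective. So the process stops. We get a family $\calZ'\to\Delta$, and a product $w$ of reflections in $(-2)$-curves, such that $w(\Gamma_{g,0})$ is non-negative on all $(-2)$-curves of $Z_0$.

\subsection{Proof of Proposition \ref{pro:smooth}}
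The point is that the family $\calZ'$ works for all values of $k$. By Lemma \ref{lem:Z0} (ii), the isometry $w$ fixes $\beta$ and $\bar D$. Hence
\begin{equation}\label{eq:sections}
w(\Gamma_{g,k})=w(\Gamma_{g,0})-k\beta+k^2\bar D ,
\end{equation}
and this class is non-negative on all $(-2)$-curves. By Lemma \ref{lem:criterion}, it is the class of a $(-1)$-curve $G_k\subset Z_0$. A $(-1)$-curve deforms with the surface. So, over a smaller disk depending on $k$, the curve $G_k$ is the central fiber of a smooth family $\calG_k\subset\calZ'$ of $(-1)$-curves, of class $\Gamma_{g,k}$ for $t\neq0$.

Since $G_k\cdot F=1$, the curve $G_k$ meets $F$ transversally at a single smooth point $y_k$. The bundle $\calO_F(\bar D)$ is trivial, so \eqref{eq:sections} gives
\[
\calO_F(y_k-y_l)\cong\calO_F(\beta)^{\otimes(l-k)} .
\]
By Lemma \ref{lem:Z0} (iii), \emph{the points $y_k$ are pairwise distinct}.

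Let $\calR\subset\calZ'$ be the closure of the union of the curves $R_0\subset Z_t$, $t\neq0$. Its central fiber is contained in $F$. Indeed, this holds in $\calZ$, and it is preserved by each modification, because a $(-2)$-curve of $Z_0$ is either contained in $F$ or disjoint from it.

We apply semistable reduction to $\calR\to\Delta$ (see \cite{BHPV}, \S III.10). After a finite base change, we get a proper family of curves $\calR^\sharp$ with reduced nodal central fiber $R^\sharp$, and a morphism $\nu\colon\calR^\sharp\to\calZ'$ which maps each of the other fibers isomorphically onto the corresponding curve $R_0$. Let $T\subset F$ be the finite set which consists of
\begin{itemize}
\item the singular points of $F$;
\item the images of the nodes and of the contracted components of $R^\sharp$;
\item the critical values of $\nu$ on the other components of $R^\sharp$.
\end{itemize}
Over $F\setminus T$, the map $R^\sharp\to F$ is a local isomorphism. The set $T$ does not depend on $k$, so $y_k\notin T$ for all but finitely many $k$.

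For such a value of $k$, the divisor $\nu^*\calG_k$ cuts out on $R^\sharp$ a reduced divisor, supported at smooth points. It therefore cuts out a reduced divisor on the nearby fibers of $\calR^\sharp$. This means that $\Gamma_{g,k}$ meets $R_0$ transversally on $Z_t$ for small $t\neq0$. \qed

\section{The Cremona action on symmetric point sets}\label{sec:dense}

We now let the contraction $Y\to\bbP^2$ vary. The nine base points move by translations on the cubic curve, and are easy to follow. To control the tenth point, which is the image of $x_0$, we specialize $Y$ to Halphen surfaces.

\subsection{Standard facts}\label{par:facts}
Let $Y$ be a rational surface with $K_Y^2=0$ and with a smooth irreducible curve $D\in|-K_Y|$. It is called \textbf{unnodal} if it contains no $(-2)$-curve. We use the following results.

\smallskip
(F1) If $Y$ is unnodal, the bases of $\Pic(Y)$ defined by contractions $Y\to\bbP^2$ form one orbit of $W_9$, and each such contraction has nine distinct base points (see \cite{Nagata}, and \cite{DO}, Chapter VI).

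\smallskip
(F2) If $\calO_D(D)$ has finite order $l$, then $|-lK_Y|$ defines an elliptic fibration, and $Y$ is a Halphen surface of index $l$. All fibers other than $lD$ are non-multiple; if $Y$ is unnodal, they are reduced and irreducible (see \cite{CD}, \S\S2.1 and 2.3).

\smallskip
(F3) The Jacobian fibration $J$ of a Halphen surface $Y$ is a rational elliptic surface, and its sections act on $Y$ by translations along the fibers. The surface $Y$ is determined by $J$, a point of the base, and a torsion line bundle on the fiber of $J$ over this point (see \cite{CoDo}, Chapter V, and \cite{CD}, \S\S2.3 and 2.4).

\begin{lemma}\label{lem:unnodal}
Let $Y\in\calS$. Assume that $\ker\frakr\subset2\bbZ K_Y$ and that $\tau$ is not a multiple of $N$. Then $Y$ is unnodal. In particular, generic members of $\calS$ are unnodal.
\end{lemma}

\begin{proof}
Let $\alpha$ be the class of a $(-2)$-curve. Both $\alpha$ and $\iota^*\alpha$ restrict trivially to $D$, so $\alpha+\iota^*\alpha=2jK_Y$ for some integer $j$. The class $\alpha-jK_Y$ is anti-invariant and has square $-2$. The anti-invariant classes are the integral combinations of the $e_i-e_i'$, hence $\alpha-jK_Y=\pm(e_i-e_i')$ for some $i$. Restricting to $D$, we get $jN=\tau$, a contradiction.
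\end{proof}

\subsection{Symmetric Halphen surfaces}
Put $\bar N=\calO_{\bar D}(\bar D)$, so that $N=\pi^*\bar N$. Let $\eta$ be the non-zero element of the kernel of $\pi^*\colon\Pic^0(\bar D)\to\Pic^0(D)$. For an even integer $l\geq2$, define
\[
\calS_l=\{\,Y\in\calS\ :\ \bar N\text{ has order }2l\text{ and }l\bar N=\eta\,\}.
\]
When $D,p_1,p_2,p_3$ are fixed, $\bar N$ is a fixed line bundle of degree $1$ twisted by $-\pi(p_4)$. So $\calS_l$ is a non-empty open subset of a finite \'etale cover of the variety of tuples $(D,p_1,p_2,p_3)$. For the same reason, the union of any infinite collection of the $\calS_l$ is Zariski dense in $\calS$.

\begin{proposition}\label{pro:halphen}
Let $Y$ be a very general member of $\calS_l$. Then $Y$ is an unnodal Halphen surface of index $l$. The fiber $C$ through $x_0$ is smooth, and the orbit of $x_0$ under $\Aut(Y)$ contains infinitely many points of $C$.
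\end{proposition}

\begin{proof}
The order of $N$ is $l$, and $\frakr$ is injective on $\Lambda'$. So $\ker\frakr=l\bbZ K_Y$. Suppose that $\tau=jN$. Taking the norm to $\bar D$ gives $2j\bar N=0$. Then $j\bar N$ is $0$ or $\eta$, and $\tau=\pi^*(j\bar N)=0$, which is absurd. Since $l$ is even, Lemma \ref{lem:unnodal} and (F2) give the first assertion.

The involution $\iota$ acts on the base of the fibration. If this action were trivial, a general fiber would be the pull-back of a member of $|-lK_Z|$ disjoint from $\bar D$. This contradicts $l\bar N\neq0$. So $\iota$ preserves exactly two fibers. One of them is $lD$; the other one, $C$, must contain the four points $x_j$. If $C$ were singular, it would be a rational curve with one singular point, and the non-trivial involution $\iota_{|C}$ would have at most three fixed points. Hence $C$ is smooth.

Suppose that $x_0$ has a finite orbit under the group of sections of $J$. Then every section of $J$ meets the corresponding smooth fiber $J_c$ at a torsion point. Thus the restriction homomorphism $K_J^\perp\to\Pic^0(J_c)$ has finite image. The surface $J$ is the blow-up of nine points on a plane model of $J_c$, so it is determined by $J_c$ and by this homomorphism. It therefore belongs to one of countably many families of dimension at most $1$. By (F3), the surface $Y$ belongs to one of countably many families of dimension at most $2$.

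On the other hand, by Lemma \ref{lem:periods}, the pair $(D,\frakr_{|\Lambda'})$ depends on $5$ moduli along each component of $\calS_l$. A given surface gives rise to only countably many such pairs. So the orbit is infinite when $Y$ is very general.
\end{proof}

\subsection{Density}
Let $b\colon Y\to\bbP^2$ be a contraction with nine distinct ordered base points $z_1,\ldots,z_9$. We put
\[
\calP(Y,b)=(z_1,\ldots,z_9,b(x_0))\in(\bbP^2)^{10}.
\]
If these ten points are distinct, their blow-up is the surface $X$ of Section \ref{par:X}.

The projection of $Q$ from $p_1$ defines a basis of $\Pic(Y)$ for all $Y\in\calS$. For $w\in W_9$, let $\calS^w\subset\calS$ be the open set on which the image of this basis under $w$ comes from a contraction with nine distinct base points. By (F1), it contains all unnodal members. The corresponding pairs $(Y,b)$ form a $\PGL_3$-torsor $\calT^w\to\calS^w$. The variety $\calT^w$ is irreducible, and $(Y,b)\mapsto\calP(Y,b)$ is a morphism on it.

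\begin{theorem}\label{thm:dense}
The union of the images of the varieties $\calT^w$, $w\in W_9$, is Zariski dense in $(\bbP^2)^{10}$.
\end{theorem}

\begin{proof}
Let $P(z_1,\ldots,z_9,z)$ be a multihomogeneous polynomial which vanishes on this union. Let $d$ be its degree in the last point $z$, and let $P_j(z_1,\ldots,z_9)$ be its coefficients with respect to $z$.

Let $Y$ be a very general member of $\calS_l$, with $3l>d$, and let $b\colon Y\to\bbP^2$ be any contraction. For $\gamma\in\Aut(Y)$, the morphism $b\circ\gamma$ is a contraction with the same base points. By (F1),
\[
P\bigl(z_1,\ldots,z_9,b(\gamma(x_0))\bigr)=0 .
\]
By Proposition \ref{pro:halphen}, the form $P(z_1,\ldots,z_9,\cdot)$ vanishes on $b(C)$, an irreducible curve of degree $3l>d$. So this form is zero. These surfaces $Y$ are Zariski dense in $\calS$. Hence \emph{the polynomials $P_j$ vanish identically on every $\calT^w$}.

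Now fix a smooth plane cubic $D$. Let $\bbE_9$ be the orthogonal complement of the canonical vector in $\bbZ^{1,9}$, and let $\bbE_8$ be its quotient by this vector. A set of nine points of $D$ defines a restriction homomorphism $\bbE_9\to\Pic^0(D)$. The resulting map
\[
D^9\to H=\Hom(\bbE_9,\Pic^0(D))
\]
is finite and \'etale. Two sets with the same image differ by a translation of order dividing $3$, so they are projectively equivalent.

Let $Y\in\calS$ be generic, with anticanonical curve $D$, and let $\varphi\in H$ be the homomorphism given by one contraction of $Y$. The group $W_9$ contains the lattice $\bbE_8$ as its subgroup of translations. By (F1), other contractions of $Y$ give all the homomorphisms
\[
x\mapsto\varphi(x)+(x\cdot\alpha)N,\qquad\alpha\in\bbE_8 .
\]
Since $N$ has infinite order and $\bbE_8$ is unimodular, they are Zariski dense in the subvariety of $H$ on which the anticanonical vector is sent to $N$. By Lemma \ref{lem:periods}, $N$ takes infinitely many values as $Y$ varies. So the homomorphisms obtained in this way are Zariski dense in $H$.

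It follows that the $P_j$ vanish on $D^9$. Nine general points lie on a smooth cubic, so $P=0$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{par:proof}
Let $n\leq9$. Then $|-K_X|$ contains a divisor, supported on the total transform of a cubic. Let $C$ be a negative curve. If $K_X\cdot C\leq0$, it is smooth and rational by adjunction. Otherwise $C$ is a component of this divisor. Such a component is smooth and rational unless it is the strict transform of an irreducible cubic which is blown up only at smooth points. In that case its self-intersection is at least $9-n\geq0$.

Let $n=10$. The pairs $(Y,b)$ for which $X$ satisfies the conclusion of Theorem \ref{thm:explicit} are Zariski dense in each $\calT^w$. By Theorem \ref{thm:dense}, the corresponding sets $\calP(Y,b)$ are Zariski dense in $(\bbP^2)^{10}$. They remain so after we discard those in which two points coincide. The blow-up of each remaining set is a surface $X$ as in Theorem \ref{thm:explicit}.

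For $n>10$, we add $n-10$ points outside the countably many curves $C_{g,k}$. The possible choices are Zariski dense in $(\bbP^2)^{n-10}$. \qed

\section{Rational point sets and bounded cohomology}\label{sec:Q}

\subsection{Point sets over $\bbQ$}

\begin{theorem}\label{thm:Q}
The sets of ten distinct points of $\bbP^2(\bbQ)$ whose blow-up contains, for every $g\geq0$, infinitely many curves of arithmetic genus $g$ and self-intersection $-1$ are Zariski dense in $(\bbP^2)^{10}$.
\end{theorem}

\begin{proof}
The function field of $\calS$ is purely transcendental over $\bbQ$. By Lemma \ref{lem:periods}, the homomorphism $\frakr$ embeds $\Lambda$ into the group of points of $\Pic^0(D)$ over this field. N\'eron's specialization theorem says that, for an abelian variety over such a field, the specialization homomorphism is injective at all rational parameters outside a thin set (see \cite{Serre}, \S11.1). So the generic members of $\calS(\bbQ)$ are Zariski dense in $\calS$. Proposition \ref{pro:curves} applies to each of them.

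On such a surface $Y$, all divisor classes are defined over $\bbQ$. Hence, up to the action of $\PGL_3$, every contraction $b$ is defined over $\bbQ$, and so are the ten points of $\calP(Y,b)$. These rational pairs $(Y,b)$ are Zariski dense in each $\calT^w$. We conclude by Theorem \ref{thm:dense}, as in Section \ref{par:proof}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:BC}}
Let $C$ be a curve on a rational surface $X$. The exact sequence
\[
0\to\calO_X\to\calO_X(C)\to\calO_C(C)\to0
\]
and duality on $C$ give $h^1(\calO_X(C))=h^0(\calO_C(K_X))$. If $n\leq9$, then $-K_X$ is effective, so $K_X\cdot C\leq0$ for all but finitely many curves. For these curves $h^1(\calO_X(C))\leq1$. Thus $X$ has bounded cohomology, as was observed in \cite{Problems}.

If $C$ is a negative curve, then $h^0(\calO_X(C))=1$, and Riemann--Roch gives
\[
h^1(\calO_X(C))=\tfrac12\,(K_X\cdot C-C^2).
\]
For a curve of arithmetic genus $g$ and self-intersection $-1$, this number is $g$. It does not decrease when we blow up further points and take the strict transform. So a point set as in Theorem \ref{thm:Q}, completed by any $n-10$ other rational points, gives a surface which does not have bounded cohomology. \qed

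\end{document}
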